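\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title[Number and stability of mixed memories]{The number and the stability thresholds of mixed memories in Hopfield networks}
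\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50, 60G70, 82D30, 68T07}
\keywords{Hopfield model, dense Hopfield model, spurious states, threshold functions, memory capacity.}

\begin{abstract}
A Hopfield network that stores $M$ random patterns on $N$ binary neurons also stores mixtures of finitely many of them. Gayrard constructed a family of such mixed memories, conjectured that it is complete, and gave sufficient conditions on $M$ for its members to be local minima of the energy.

We disprove the conjecture for the activation function $x^p/p$, for every $p\geq2$. In the classical model $p=2$ we show that $n$ patterns have $2^{\Theta(n^2)}$ mixed memories, for even as well as odd $n$, whereas the conjectured number is $2^{O(n\log n)}$. Next, for every $p\geq 2$ and every mixed memory, we find the exact almost sure threshold in $M$ for it to be a fixed point of the dynamics. We also find the exact threshold for all mixed memories with given coefficients to be fixed points at once. The latter is governed by a non-hierarchical random energy model. Finally, we show that for the exponential activation function a given mixture of three or more patterns from Gayrard's family is typically not a fixed point.
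\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hopfield models}

Write $\Sigma_N=\{-1,1\}^N$ and $[N]=\{1,\dots,N\}$. Let $(\xi_i^\mu)_{i,\mu\geq1}$ be independent uniform signs, defined on one probability space with law $\P$. The Hopfield model with activation function $F$ stores the \emph{patterns} $\xi^\mu=(\xi_i^\mu)_{i\leq N}$, $\mu\leq M$, in the energy
\[
E_{N,M}(\sigma)=-\sum_{\mu=1}^M F\Big(\frac1N\sum_{i=1}^N\xi_i^\mu\sigma_i\Big),\qquad \sigma\in\Sigma_N .
\]
The choice $F(x)=x^p/p$ gives the \emph{classical} model \cite{Ho} for $p=2$ and the \emph{dense} model \cite{KH} for integers $p\geq3$. The choice $F(x)=e^{\beta Nx}$ gives the \emph{modern} model \cite{DHLUV}.

Besides the patterns, the energy has local minima that overlap with several patterns. For the classical model these were studied by Amit, Gutfreund and Sompolinsky \cite{AGS}. The symmetric ones, whose number is exponential in the number of patterns involved, were treated rigorously in \cite{KP} and \cite{BR}. The most complete results we know of are those of Gayrard \cite{Ga}. She constructed a family of mixtures by iterated majority votes, bounded from below the number of patterns for which they remain stable, and conjectured that there are no other mixed memories.

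This paper answers two questions left by \cite{Ga} for the classical and dense models.
\begin{itemize}
\item[(i)] Is the family complete? It is not, for any $p\geq2$. For $p=2$ it misses almost all mixed memories of large order, and we find the order of magnitude of the logarithm of their number.
\item[(ii)] Up to which $M$ are mixed memories stable? We give the sharp thresholds, for one memory and for all of them together, whether or not they belong to the family.
\end{itemize}
We also correct the stability statement made in \cite{Ga} for the modern model.

\subsection{Main results}

Unless stated otherwise $F(x)=x^p/p$ with $p\geq2$ an integer, and $q=p-1$. The order $n$ of a mixture does not depend on $N$. We write $\bP$ and $\bE$ for probability and expectation over auxiliary uniform signs, such as $x\in\Sigma_n$, and $(\cdot,\cdot)$ for the inner product. For $m\in\R^n$ we put $m^q=(m_\nu^q)_{\nu\leq n}$. For a set $D$, $D_n$ denotes the set of $n$-tuples of distinct elements of $D$.

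\subsubsection{Mixed memories}\label{S.mixed}

\begin{definition}[Mixed memories]
Let $\CC_{n,p}$ be the set of $m\in(\R\setminus\{0\})^n$ such that $f_m(x)=\sign(m^q,x)$ does not vanish on $\Sigma_n$ and
\begin{equation}\label{mme}
\bE[x_\nu f_m(x)]=m_\nu,\qquad 1\leq\nu\leq n .
\end{equation}
For $m\in\CC_{n,p}$ and $V=(\mu_1,\dots,\mu_n)\in[M]_n$, set $\xi_i^V=(\xi_i^{\mu_\nu})_{\nu\leq n}$. The configuration $\xi(m,V)=(f_m(\xi_i^V))_{i\leq N}$ is called an \emph{$n$-mixed memory}.
\end{definition}

By the strong law of large numbers, \eqref{mme} says that the overlap of $\xi(m,V)$ with $\xi^{\mu_\nu}$ tends to $m_\nu$. Its overlap with any other pattern tends to zero. So this is Definition 1.1 of \cite{Ga}, with the zero coefficients left out.

We recall the family of \cite{Ga}. Write $n=n_1+\dots+n_\ell$ with positive summands, all even except the last, which is odd. Split $[n]$ into consecutive blocks of these sizes. The associated \emph{block function} on $\Sigma_n$ is the sign of the first non-zero block sum. Its correlation with a variable of the $k$-th block is
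\[
\gamma_k=\omega_{n_1}\cdots\omega_{n_k},\qquad\text{where }\ \omega_s=2^{1-s}\binom{s-1}{\lfloor (s-1)/2\rfloor}.
\]
Take the vectors equal to $\gamma_k$ on the $k$-th block, for all such decompositions that satisfy
\begin{equation}\label{ineq}
2\gamma_k^q>n_{k+1}\gamma_{k+1}^q+\dots+n_\ell\gamma_\ell^q,\qquad 1\leq k<\ell .
\end{equation}
Let $\GG_{n,p}$ be the set obtained from them by permuting coordinates and, if $q$ is odd, by changing signs. Theorem 1.2 of \cite{Ga} states that $\GG_{n,p}\subseteq\CC_{n,p}$, and Conjecture 1.4 of \cite{Ga} that equality holds for all odd $n$. Note that $|\GG_{n,p}|\leq4^nn!$, and that $\GG_{n,p}$ is empty for even $n$.

\begin{theorem}[Number of mixed memories]\label{T.count}
There is a constant $C$ such that for all large $n$, even or odd,
\[
(\pi/2)^{n^2}\,n^{-Cn}\leq|\CC_{n,2}|\leq 2^{n^2}.
\]
\end{theorem}

\begin{theorem}[Failure of the conjecture for every $p$]\label{T.conj}
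For every $p\geq2$ there is an odd integer $n_*(p)$ such that, for odd $n$,
\[
\CC_{n,p}=\GG_{n,p}\quad\text{if and only if}\quad n<n_*(p).
\]
One has $n_*(2)=5$, and $C^{-1}\ln p\leq n_*(p)\leq C(\ln p)^{3/2}$ for an absolute constant $C$.
\end{theorem}

The numbers $\bE[x_\nu f(x)]$ are the \emph{Chow parameters} of $f$. Thus $\CC_{n,2}$ lists the threshold functions whose Chow parameters can serve as their weights. Weinberger and Shayevitz \cite{WS} met these functions in a prediction problem and gave a few examples. One of them has weights $(5,3,3,1,1)$. It is the counterexample of order five in Theorem \ref{T.conj}, and it is the seed of our construction for Theorem \ref{T.count}.

\begin{remark}
Theorem \ref{T.count} places the limit points of $n^{-2}\log_2|\CC_{n,2}|$ between $\log_2(\pi/2)>0.65$ and $1$. We do not determine the exact constant, nor the growth of $|\CC_{n,p}|$ for $p\geq3$.
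\end{remark}

\subsubsection{When mixed memories are local minima}\label{S.minima}

The retrieval map is $T=(T_i)_{i\leq N}$, where
\[
T_i(\sigma)=\sign\sum_{\mu=1}^M\xi_i^\mu\,\varphi\Big(\frac1N\sum_{j\neq i}\xi_j^\mu\sigma_j\Big).
\]
Here $\varphi=F'$ for the gradient map, and $\varphi(u)=\frac N2[F(u+\frac1N)-F(u-\frac1N)]$ for the Hopfield--Krotov map. Fixed points of the latter are the strict local minima of $E_{N,M}$. All results hold for both maps. We measure the number of patterns $M=M(N)\geq n$ by the load
\[
\alpha_N=\frac{M}{M_*(N)},\qquad M_*(N)=\frac{N^{q}}{2\,(2q-1)!!\,\ln N}.
\]
No regularity of the sequence $M(N)$ is assumed. ``Eventually'' means: $\P$-almost surely, for all large $N$. The \emph{margin} of $m\in\CC_{n,p}$ is
\[
c(m)=\min_{x\in\Sigma_n}|(m^q,x)|>0 .
\]

\begin{theorem}[One mixed memory]\label{T.one}
Fix $p\geq2$, $n\geq1$, $m\in\CC_{n,p}$ and a tuple $V$ that lies in $[M]_n$ for large $N$.
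\begin{itemize}
\item[(i)] If $\limsup\alpha_N<c(m)^2$, then eventually $\xi(m,V)$ is a fixed point of $T$.
\item[(ii)] If $\liminf\alpha_N>c(m)^2$, then eventually $\xi(m,V)$ is not a fixed point. If moreover $M$ grows at most polynomially, then eventually none of the $\xi(m,V')$, $V'\in[M]_n$, is a fixed point.
\end{itemize}
\end{theorem}

The simultaneous threshold involves the whole Fourier expansion $f_m(x)=\sum_{S\subseteq[n]}\hat f(S)\prod_{\nu\in S}x_\nu$. For standard Gaussians $g,g'$ with correlation $\varrho$, let
\[
K(\varrho)=\frac{\E[(gg')^q]}{(2q-1)!!}=\sum_{j=0}^qk_j\varrho^j .
\]
By Wick's formula $k_j\geq0$ and $\sum_jk_j=1$. For $A\subseteq[n]$ define $b_A\geq0$ by
\begin{equation}\label{bA}
b_A^2=\sum_{j=0}^qk_j\sum_{S_1\cup\dots\cup S_j=A}\hat f(S_1)^2\cdots\hat f(S_j)^2 ,
\end{equation}
where the term $j=0$ is $k_0$ if $A=\emptyset$ and zero otherwise. Then $\sum_Ab_A^2=1$, and $b_A=|\hat f(A)|$ in the classical model. Set
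\begin{equation}\label{kappa}
\kappa(m)=\max\Big\{\sum_{A\subseteq[n]}b_At_A\ :\ \sum_{B\subseteq A}t_B^2\leq1+q|A|\ \text{ for all }A\subseteq[n]\Big\}.
\end{equation}
The choice $t=b$ and the Cauchy--Schwarz inequality give $1\leq\kappa(m)^2\leq1+qn$.

\begin{theorem}[All mixed memories]\label{T.all}
Fix $p\geq2$, $n\geq1$ and $m\in\CC_{n,p}$.
\begin{itemize}
\item[(i)] If $\limsup\alpha_N<c(m)^2/\kappa(m)^2$, then eventually all the $\xi(m,V)$, $V\in[M]_n$, are fixed points of $T$.
\item[(ii)] If $\liminf\alpha_N>c(m)^2/\kappa(m)^2$, then eventually at least one of them is not.
\end{itemize}
Hence the sharp threshold for all memories with coefficients in a given subset of $\CC_{n,p}$, such as $\GG_{n,p}$, is the minimum of $c^2/\kappa^2$ over that subset.
\end{theorem}

Let us compare with Theorems 1.5 and 1.6 of \cite{Ga}. They concern $m\in\GG_{n,p}$ and give the sufficient conditions
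\[
\alpha_N\leq\frac{c(m)^2}{2+\varepsilon}\qquad\text{and}\qquad\alpha_N\leq\frac{\min_{m}c(m)^2}{2+qn+\varepsilon}
\]
for one memory and for all memories respectively. Both are strictly below the true thresholds, for all $n$ and $p$. (The union bound of \cite{Ga} does give Theorem \ref{T.one} (i) in probability.) For $n=1$ and $p=2$ we recover the classical capacities $N/(2\ln N)$ and $N/(4\ln N)$; see \cite{MPRV} and, for sharpness, \cite{Bo}. Sufficient conditions for $n=1$ and $p\geq3$ are in \cite{DHLUV}.

As an example take the majority of three patterns, $m=(\frac12,\frac12,\frac12)$. For $p=2$ one has $c=\frac12$ and $\kappa=2$, so the two thresholds are $M=N/(8\ln N)$ and $M=N/(32\ln N)$. For $p=3$ the constraint at $A=\emptyset$ is active and $\kappa=2+1/\sqrt3<\sqrt7$. So a union bound over sites and tuples does not give the right constant in general.

The two theorems exhibit a range of loads in which the patterns survive and their mixtures do not.

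\begin{corollary}\label{C.window}
Suppose that $4^{1-p}<\liminf\alpha_N\leq\limsup\alpha_N<1/p$. Then for each $n\geq2$, eventually every pattern is a fixed point of $T$ and no $n$-mixed memory is.
\end{corollary}

\begin{remark}
Let $p=2$ and let $M$ be a large constant. By Theorems \ref{T.count} and \ref{T.one}, the energy eventually has at least $2^{0.65M^2}$ strict local minima.

There can also be local minima that are not mixed memories at all. Take $M=4$, $f(x)=\sign(2x_1+x_2+x_3+x_4)$ and $\sigma_i=f(\xi_i)$, where $\xi_i=(\xi_i^\mu)_{\mu\leq4}$. The overlaps tend to $m=(3,1,1,1)/4$. We have $f(x)(m,x)\geq\frac12$ except at $\pm x^\circ$, $x^\circ=(-1,1,1,1)$, where $(m,x)=0$. So $m\notin\CC_{4,2}$. At sites with $\xi_i=\pm x^\circ$ the fixed point condition reads $\sum_{j\leq N}f(\xi_j)(x^\circ,\xi_j)>4$, and the sum is a centred non-degenerate random walk. Thus $\sigma$ is a strict local minimum with probability tending to $\frac12$.
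\end{remark}

We end with the modern model, for which both maps are $T_i(\sigma)=\sign\sum_\mu\xi_i^\mu\exp(\beta\sum_{j\neq i}\xi_j^\mu\sigma_j)$. The configurations considered in \cite{Ga} are again block functions of $n$ patterns. Let $\mathcal I(\gamma)=\sup_t(t\gamma-\ln\cosh t)$.

\begin{proposition}[Modern Hopfield network]\label{P.modern}
Let $F(x)=e^{\beta Nx}$ with $\beta>0$, let $f$ be a block function of $n\geq3$ variables, and fix $V$. If $\limsup N^{-1}\ln M<\min(2\beta,1)\,\mathcal I(\gamma_1)$, then the probability that $(f(\xi_i^V))_{i\leq N}$ is a fixed point of $T$ tends to zero.
\end{proposition}

This range of $M$ contains that of \cite[Theorem 1.7]{Ga}, so that theorem does not hold for $n\geq3$. The reason is that the $n$ overlaps have different fluctuations of order $N^{-1/2}$. After exponentiation these cannot be collected into one common factor, as is done in \cite[Lemma 5.6]{Ga}. The case $n=1$ is not affected.

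The paper is organised as follows. Section \ref{S.tools} collects elementary facts on \eqref{mme} and the probabilistic inequalities we use. Theorems \ref{T.count} and \ref{T.conj} are proved in Section \ref{S.constr}. Section \ref{S.gauss} reduces the noise felt by mixed memories to a Gaussian field and computes its maximum. The results of Section \ref{S.minima} are deduced in Section \ref{S.retr}.

\section{Preparatory tools}\label{S.tools}

\subsection{The mixed-memory equations}

If $q$ is even, $f_m$ is non-decreasing, so every $m\in\CC_{n,p}$ has positive coordinates. If $q$ is odd, $\CC_{n,p}$ and $\GG_{n,p}$ are invariant under sign changes. To compare the two sets it is therefore enough to consider positive vectors.

\begin{lemma}\label{L.basic}
Let $m\in\CC_{n,p}$.
\begin{itemize}
\item[(i)] We have $m_\nu\in2^{1-n}\Z$, $\sum_\nu m_\nu^2\leq1$, $|m_\nu|+|m_{\nu'}|\leq1$ for $\nu\neq\nu'$, and $c(m)\leq\min_\nu|m_\nu|^q$.
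\item[(ii)] Suppose that $m$ is positive, $m\notin\GG_{n,p}$ and $\sum_\nu m_\nu^q<2$. For even $s\geq2$, the vector $m'=\omega_s(1,\dots,1,m_1,\dots,m_n)$, with $s$ ones, lies in $\CC_{n+s,p}\setminus\GG_{n+s,p}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number $2^nm_\nu$ is a sum of $2^n$ signs, hence even. The second claim is Bessel's inequality, and the third follows from $\bE|x_\nu\pm x_{\nu'}|=1$. Since $m_\nu\neq0$, flipping $x_\nu$ changes the sign of $(m^q,x)$ for some $x$. The two values differ by $2|m_\nu|^q$, which gives the last claim.

(ii) The function $f_{m'}$ is the sign of the sum of the first $s$ variables when this sum is non-zero, and is $f_m$ of the other variables otherwise. The sum vanishes with probability $\omega_s$, and the correlation of its sign with each of its terms is also $\omega_s$. So $m'\in\CC_{n+s,p}$. As $n\geq2$, (i) gives $m_\nu<1$ for all $\nu$. If $m'$ were in $\GG_{n+s,p}$, its first block would therefore have size $s$, and deleting it would give $m\in\GG_{n,p}$.
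\end{proof}

\begin{lemma}[A solution of order five]\label{L.five}
Let $m^\star=\frac18(5,3,3,1,1)$, $h=\frac15(97,63,63,17,17)$ and $z^\star=(1,-1,-1,1,1)$. Then $(h,z^\star)=1$, and $|(h,z)|>5$ for $z\in\Sigma_5\setminus\{\pm z^\star\}$. Moreover
\[
\sign(h,z)=\sign(m^\star,z)\ \text{ on }\Sigma_5,\qquad\bE[z\sign(h,z)]=m^\star .
\]
In particular $m^\star\in\CC_{5,2}$.
\end{lemma}

\begin{proof}
By oddness take $z_1=1$. Unless $z_2=z_3=-1$, both forms are positive and $(h,z)\geq63/5$. If $z_2=z_3=-1$ and $z_4+z_5=2,0,-2$, then $(h,z)=1,-\frac{29}5,-\frac{63}5$ and $8(m^\star,z)=1,-1,-3$ respectively. So the common sign is $z_1$, except at three points whose sum is $(3,-3,-3,-1,-1)$ and at their negatives. Hence
\[
\bE[z\sign(h,z)]=(1,0,0,0,0)-\tfrac4{32}(3,-3,-3,-1,-1)=m^\star.\qedhere
\]
\end{proof}

\subsection{Probabilistic estimates}

Besides Hoeffding's inequality we use four known facts. In them $(\varepsilon_\mu)$ are independent uniform signs.
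\begin{itemize}
\item[(F1)] (Hypercontractivity \cite[Chapter 9]{OD}.) A polynomial $Y$ of degree at most $d$ in $(\varepsilon_\mu)$ satisfies $\|Y\|_r\leq(r-1)^{d/2}\|Y\|_2$ for $r\geq2$.
\item[(F2)] (Kolmogorov's lower bound \cite[Lemma 8.1]{LT}.) If $\sum_\mu a_\mu^2\to1$, $u\to\infty$ and $u\max_\mu|a_\mu|\to0$, then $\P(\sum_\mu a_\mu\varepsilon_\mu>u)\geq\exp(-(1+o(1))u^2/2)$.
\item[(F3)] (Talagrand's and the Gaussian concentration inequalities \cite{BLM}.) A convex $L$-Lipschitz function $\Phi$ of independent uniform signs, or of independent standard Gaussians, satisfies $\P(|\Phi-\E\Phi|>u)\leq C\exp(-u^2/(CL^2))$, with $C$ absolute.
\item[(F4)] (Chatterjee \cite{Ch}.) If $(G_t)$ and $(G'_t)$ are centred Gaussian vectors indexed by a finite set $\TT$, and $|\E(G_t-G_{t'})^2-\E(G'_t-G'_{t'})^2|\leq\eta$ for all $t,t'$, then $|\E\max G-\E\max G'|\leq\sqrt{\eta\ln|\TT|}$.
\end{itemize}

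An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-C})$ for every $C$, uniformly in the indices on which it depends. Polynomially many such events then hold simultaneously w.o.p., hence eventually. The $o(\cdot)$ terms in such events are deterministic and uniform.

\begin{lemma}\label{L.poly}
Let $Y_1,\dots,Y_k$ be independent copies of a polynomial $Y$ of bounded degree $d$ in independent uniform signs. Both $k$ and $Y$ may depend on $N$.
\begin{itemize}
\item[(i)] W.o.p., $|\sum_\mu(Y_\mu-\E Y)|\leq\sqrt k\,\|Y\|_2(\ln N)^{d+1}$.
\item[(ii)] If $Y$ has a symmetric law and $\max(k,\sqrt N)\,\E Y^2\leq s^2$, then w.o.p.\ $|\sum_\mu Y_\mu|\leq s(\ln N)^{3/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use (F1) and Markov's inequality with $r=(\ln N)^2$. For (ii), apply (i) to $Y^2$. Since $\|Y^2\|_2\leq3^d\,\E Y^2$, we get $\sum_\mu Y_\mu^2\leq2s^2$ w.o.p. On this event, Hoeffding's inequality given the $|Y_\mu|$ bounds the probability of failure by $2\exp(-(\ln N)^{3/2}/4)$.
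\end{proof}

\section{Proofs of the results of Section \ref{S.mixed}}\label{S.constr}

\subsection{Proof of Theorem \ref{T.count}}

By Lemma \ref{L.basic} (i), each coordinate of $m$ takes at most $2^n$ values. This is the upper bound.

For the lower bound we construct many weight vectors $w\in[1,\infty)^n$ such that $W=(w,x)$ satisfies
\begin{equation}\label{goal}
|W|\geq1\ \text{ on }\Sigma_n,\qquad \bE[x_\nu\sign W]=\lambda\big(w_\nu+O(n^{-3})\big)\ \text{ for all }\nu,
\end{equation}
with $\lambda>0$ depending only on $n$. Put $m=\bE[x\sign W]$. Then $|(m,x)-\lambda W|=O(\lambda n^{-2})$, so for large $n$ we have $\sign(m,x)=\sign W$ and $m\in\CC_{n,2}$.

The idea is to spend $O(\ln n)$ variables on a sum whose law is exactly flat near the origin. Any further variable of small weight then has a Chow parameter proportional to its weight, up to a rounding error. One scalar equation remains, and it is solved by adjusting a variance.

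\smallskip\noindent\textbf{First step: the free weights.}
Let $L$ be the least integer with $2^L\geq16n$, and let $k=n-2L-8$. By Bertrand's postulate there is an odd prime $Q$ with
\[
\tfrac12n^{-5}(\pi/2)^k\leq Q\leq n^{-5}(\pi/2)^k .
\]
Put $a=2^LQ$ and $\lambda=1/(32a)$. For $u\in[Q]^k$ define
\[
\delta(u)=\sum_{r=1}^{Q-1}\frac1{\min(r,Q-r)}\sum_{i=1}^k\ \prod_{j\neq i}\big|\cos(2\pi ru_j/Q)\big| .
\]
If $u$ is uniform, then for each $r$ the $ru_j$ are independent and uniform modulo $Q$. The function $|\cos2\pi t|$ has mean $2/\pi$ and total variation $4$ on $[0,1]$. So the average of $\delta$ is at most
\[
Ck\ln Q\,\Big(\frac2\pi+\frac4Q\Big)^{k-1}=O\big(n^2(2/\pi)^k\big)=O\big(n^{-3}Q^{-1}\big).
\]
By Markov's inequality, at least half of all $u$ satisfy
\begin{equation}\label{delta}
Q\,\delta(u)=O(n^{-3}).
\end{equation}
Fix such a $u$ and write $\delta=\delta(u)$. The free weights are $2u_1,\dots,2u_k$. Their sum is at most $2Qk\leq a/8$.

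\smallskip\noindent\textbf{Second step: the other weights.}
Choose an integer $R\equiv3\pmod 8$ within distance $4$ of
\[
\frac{a^2}5+\frac{2Q^2+1}3-\sum_{j=1}^k4u_j^2 .
\]
Then $0<R\leq a^2/4$. By the three-square theorem, $R=v_1^2+v_2^2+v_3^2$ with $v_1,v_2,v_3$ positive and odd. Let
\[
Y=\sum_{j=1}^k2u_jy_j+v_1y_{k+1}+v_2y_{k+2}+v_3y_{k+3},\qquad y\in\Sigma_{k+3}.
\]
This is an odd integer. The sum of its weights is at most $a/8+\sqrt{3R}\leq(\frac18+\frac{\sqrt3}2)a<a$, and
\begin{equation}\label{var}
\Big|\bE Y^2-\frac{a^2}5-\frac{2Q^2+1}3\Big|\leq4 .
\end{equation}
Let $U$ and $U'$ be linear forms in $L$ new variables each, both with weights $Q,2Q,\dots,2^{L-1}Q$. Each is uniform on the odd multiples of $Q$ in $(-a,a)$. (Doubled dyadic weights also occur in the solutions of \cite[Section 6.1]{Ga}.) Finally let $H=a(h,z)$, with $z\in\Sigma_5$ and $h$ as in Lemma \ref{L.five}, and set
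\[
W=H+U+U'+Y .
\]
This form has $5+2L+k+3=n$ variables, and all its weights are at least $1$.

We have $|U+U'+Y|<3a$. If $z\neq\pm z^\star$, then $|H|>5a$, so $|W|>2a$ and $\sign W=\sign H$. If $z=\pm z^\star$, which has probability $1/16$, then $H=\pm a$ and $W$ is an odd integer. This proves the first half of \eqref{goal}.

\smallskip\noindent\textbf{Third step: the rounding error.}
For an odd integer $t$ let $s(t)=\{t/(2Q)\}-\frac12$, where the braces denote the fractional part. This function is odd, so $\bE s(Y)=0$. Write $t=2j+1$ and regard $s$ as a function of $j\in\Z/Q\Z$. It has mean zero and mean square $\bar v=(Q^2-1)/(12Q^2)$.

Both $s$ and $s^2-\bar v$ have mean zero and total variation at most $2$ around $\Z/Q\Z$. By summation by parts, each is a combination of the functions $e^{\mathrm i\pi rt/Q}$, $1\leq r<Q$, with coefficients of modulus at most $1/\min(r,Q-r)$. The expectations $\bE e^{\mathrm i\pi rY/Q}$ and $\bE[y_ie^{\mathrm i\pi rY/Q}]$ factorise over the variables. All factors have modulus at most one, and a variable $y_j$ with $j\leq k$, $j\neq i$, gives the factor $\cos(2\pi ru_j/Q)$. Hence
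\begin{equation}\label{equi}
|\bE s(Y)^2-\bar v|\leq\delta,\qquad|\bE[y_is(Y)]|\leq\delta\ \ (i\leq k+3),\qquad|\bE[Ys(Y)]|\leq a\delta ,
\end{equation}
the third bound being a consequence of the second.

\smallskip\noindent\textbf{Fourth step: the variables of $U$, $U'$ and $Y$.}
Given $z\in\{\pm z^\star\}$, the sum $H+U'$ is uniform on the $2a/Q$ odd multiples of $Q$ in $(-2a,2a)$. For an even integer $t$ with $|t|<2a$, counting signs gives
\[
\bE\big[\sign(H+U'+t)\,\big|\,z\in\{\pm z^\star\}\big]=\frac Qa\Big\lfloor\frac{t+Q}{2Q}\Big\rfloor=\frac{t-2Qs(t+Q)}{2a}.
\]
Take $t=U+Y$. Since $U+Q\in2Q\Z$, we have $s(t+Q)=s(Y)$. The event $z\neq\pm z^\star$ contributes nothing to the Chow parameter of a variable $x_\nu$ of $U$ or of $Y$, because there $\sign W$ depends only on $z$. So for such a variable
\[
\bE[x_\nu\sign W]=\lambda\big(w_\nu-2Q\,\bE[x_\nu s(Y)]\big).
\]
The last expectation is zero for a variable of $U$, and at most $\delta$ in modulus for a variable of $Y$. By \eqref{delta}, these variables satisfy \eqref{goal}. By symmetry so do those of $U'$.

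\smallskip\noindent\textbf{Last step: the variables of $H$.}
Let $\psi=2\bP(a+U+U'+Y<0)=2\bP(U+U'>a-Y)$. By Lemma \ref{L.five},
\begin{equation}\label{head}
\bE[z\sign W]=m^\star-\frac\psi{16}z^\star .
\end{equation}
For $1\leq j\leq2^L$, the sum $U+U'$ equals $2a-2Qj$ with probability $j4^{-L}$. This value exceeds $a-Y$ exactly when $j\leq J$, where
\[
J=\Big\lfloor\frac{a+Y}{2Q}\Big\rfloor=\frac{a+Y}{2Q}-s(Y)-\frac12,\qquad0\leq J<2^L .
\]
Since $4^{-L}=Q^2/a^2$ and $J(J+1)=(J+\frac12)^2-\frac14$,
\[
\psi=4^{-L}\,\bE[J(J+1)]=\frac{a^2+\bE Y^2}{4a^2}+\frac{Q^2}{a^2}\Big(\bE s(Y)^2-\frac14\Big)-\frac Q{a^2}\bE[Ys(Y)] .
\]
Now $Q^2(\bar v-\frac14)=-(2Q^2+1)/12$. So \eqref{var}, \eqref{equi} and \eqref{delta} give
\[
\Big|\psi-\frac3{10}\Big|\leq\frac1{a^2}+\frac{2Q\delta}a=O(\lambda n^{-3}).
\]
On the other hand,
\[
m^\star-\frac3{160}z^\star=\frac1{160}(97,63,63,17,17)=\lambda ah ,
\]
and $ah$ is the weight vector of $H$. With \eqref{head}, this completes the proof of \eqref{goal}.

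By \eqref{goal}, the vector $m$ determines the integers $u_j$. Hence $|\CC_{n,2}|\geq Q^k/2$. As $k=n-O(\ln n)$, this is at least $(\pi/2)^{n^2}n^{-Cn}$. \qed

\subsection{Proof of Theorem \ref{T.conj}}

The main point is to find one counterexample in each dense model. We obtain it by modifying a majority function on a single pair of orbits.

\begin{lemma}[Two nearly equal blocks]\label{L.two}
For every $p\geq3$ there are an odd $n\leq C(\ln p)^{3/2}$ and a vector in $\CC_{n,p}$ whose coordinates take exactly two values $m_+,m_-$, with $\frac12m_+<m_-<m_+$.
\end{lemma}

\begin{proof}
Let $k\geq5$ and $l\geq k+1$, with $n=k+l$ odd. Throughout the proof $l$ has the parity of $k+1$. Let $A$ be the sum of the first $k$ variables and $B$ the sum of the other $l$. Let $f$ equal $\sign(A+B)$, except that its sign is reversed when $(A,B)=\pm(k,-k-1)$. Suppose that
\begin{equation}\label{theta}
1+\frac1k<\theta<1+\frac1{k-2}.
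\end{equation}
Then $(\theta-1)|A|$ is less than $1$ for $|A|<k$, and lies in $(1,3)$ for $|A|=k$. Since $A+B$ is odd, $f=\sign(\theta A+B)$. It therefore suffices to choose $k,l$ so that the Chow parameters $m_+,m_-$ of $f$ on the two blocks satisfy \eqref{theta} with $\theta=(m_+/m_-)^q$.

Let $S_j$ denote a sum of $j$ uniform signs. Then $\omega_n=\bP(S_{n-1}=0)$ and
\[
m_+=\omega_n+2^{2-k}\bP(S_l=k+1),\qquad m_-=\omega_n-\frac{k+1}l\,2^{2-k}\bP(S_l=k+1).
\]
Using $\frac{n+1}l\bP(S_l=k+1)=\bP(S_{l-1}=k)$, we find
\begin{equation}\label{tkl}
t_{k,l}:=1-\frac{m_-}{m_+}=\Big(\frac{2^{k-2}}{\Pi_{k,l}}+\frac l{n+1}\Big)^{-1},
\end{equation}
where
\[
\Pi_{k,l}=\frac{\bP(S_{l-1}=k)}{\bP(S_{n-1}=0)}=\prod_{j=1}^{k-1}\Big(1-\frac j{n-1-j}\Big).
\]
In particular $0<t_{k,l}\leq2^{2-k}\leq\frac18$, so $\frac12m_+<m_-<m_+$. With $\tau_j=1-(1-1/j)^{1/q}$, condition \eqref{theta} becomes
\begin{equation}\label{window}
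\tau_{k+1}<t_{k,l}<\tau_{k-1}.
\end{equation}
The function $u\mapsto1-(1-u)^{1/q}$ is convex and vanishes at $0$. So $j\tau_j$ is non-increasing and at least $1/q$.

\emph{Small steps.} Let $l_k$ be the least $l$ with $l+1\geq k\sqrt{(k+1)/2}$; note that $l_k\geq k+1$. Both $\Pi_{k,l}$ and $l/(n+1)$ increase to $1$ with $l$. Hence for $l\geq l_k$,
\begin{equation}\label{step}
\frac{t_{k,l+2}}{t_{k,l}}\leq\frac{\Pi_{k,l+2}}{\Pi_{k,l}}=\frac l{l+1}\cdot\frac{n+1}n\Big(1-\frac{k^2}{(l+1)^2}\Big)^{-1}<\frac{k+1}{k-1}\leq\frac{\tau_{k-1}}{\tau_{k+1}} .
\end{equation}
So from $l_k$ on, the sequence $t_{k,l}$ cannot jump over the interval in \eqref{window}. Also, as $l_k<k\sqrt{(k+1)/2}+1$,
\begin{equation}\label{half}
\Pi_{k,l_k}\leq\exp\Big(-\frac{k(k-1)}{2(k+l_k-2)}\Big)\leq\exp\Big(-\frac{k-1}{2+\sqrt{2k+2}}\Big)<\frac12\qquad(k\geq5).
\end{equation}

\emph{Choice of $k$ and $l$.} Let $k\geq5$ be least with $t_{k,l_k}<\tau_{k-1}$. It exists and is $O(\ln p)$, because $t_{k,l_k}\leq2^{2-k}$ and $\tau_{k-1}\geq1/(qk)$. By \eqref{step} it is enough to find $l'\geq l_k$ with $t_{k,l'}>\tau_{k+1}$. The first such $l'$ then satisfies \eqref{window}.

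If $k=5$, then $t_{5,l}\to\frac19>1-\sqrt{5/6}\geq\tau_6$, since $q\geq2$. If $k>5$, the minimality of $k$ and \eqref{tkl} give
\[
\tau_{k+1}\leq\frac{k-2}{k+1}\,\tau_{k-2}\leq\frac{k-2}{k+1}\,2^{3-k}\,\Pi_{k-1,l_{k-1}},\qquad
t_{k,l}\geq\frac{2^{2-k}\Pi_{k,l}}{1+2^{2-k}}>\frac{k-2}{k+1}\,2^{2-k}\,\Pi_{k,l}.
\]
So it suffices that $\Pi_{k,l'}\geq2\Pi_{k-1,l_{k-1}}$, and by \eqref{half} this holds for large $l'$.

These sufficient conditions do not involve $q$. For $l$ of order $k^{3/2}$ we have $-\ln\Pi_{k,l}=(1+o(1))k^2/(2l)$ as $k\to\infty$. So for large $k$ any $l'\geq2k^{3/2}$ will do, and $n=O(k^{3/2})$ in all cases.
\end{proof}

We now prove the theorem. Let $p\geq3$. Since $\omega_s\leq\frac12$ for $s\geq2$, two distinct coordinates of a positive vector of $\GG_{n,p}$ differ by a factor of at least $2$. So the vector of Lemma \ref{L.two} is not in $\GG_{n,p}$. Every positive $m\in\CC_{n,p}$ has $\sum m_\nu^q\leq\sum m_\nu^2\leq1$. By Lemma \ref{L.basic} (ii), the set of odd $n$ with $\CC_{n,p}\neq\GG_{n,p}$ is thus closed under $n\mapsto n+2$. This gives the existence of $n_*(p)$ and its upper bound.

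Let $p=2$. For $n=1$ and $n=3$, a non-vanishing function $\sign(w,x)$ with positive weights that depends on all its variables is the majority, so $\CC_{n,2}=\GG_{n,2}$. The vector $m^\star$ is not in $\GG_{5,2}$, because its largest coordinate occurs only once. Its coordinates sum to $13/8<2$, so Lemma \ref{L.basic} (ii) gives counterexamples for all odd $n>5$. Hence $n_*(2)=5$.

For the lower bound, let $n\geq3$ and $q\geq2^{n-1}\log_2n$, and take a positive $m\in\CC_{n,p}$. Group equal coordinates into blocks, in decreasing order. By Lemma \ref{L.basic} (i), the weights $m_\nu^q$ of consecutive blocks have ratio at least $(1+2^{1-n})^q\geq n$. So $f_m$ is the sign of the first non-zero block sum. It depends on all variables, so every block but the last is even. It does not vanish, so the last block is odd. Thus $f_m$ is a block function, $m$ is its vector of Chow parameters, and the bound on the ratios gives \eqref{ineq}. Hence $m\in\GG_{n,p}$. It follows that $2^{n_*(p)-1}\log_2n_*(p)>p-1$. \qed

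\section{Reduction to a Gaussian field}\label{S.gauss}

Fix $m\in\CC_{n,p}$. Write $f=f_m$, $c=c(m)$, $\kappa=\kappa(m)$ and $\sigma_i^V=f(\xi_i^V)$, and fix $x^*\in\Sigma_n$ with $(m^q,x^*)=c$. Put $\alpha=M/M_*(N)$ and $\bar\alpha=\max(1,\alpha)$. The memory $\sigma^V$ is a fixed point if and only if
\[
\Delta_i(V):=\sigma_i^V\sum_{\mu=1}^M\xi_i^\mu\,\varphi\Big(\frac1N\sum_{j\neq i}\xi_j^\mu\sigma_j^V\Big)>0\qquad\text{for all }i\leq N .
\]

We separate the sites that are tested from those that enter the overlaps, and the patterns that are mixed from those that create the noise. A \emph{frame} for $(N,M)$ consists of disjoint finite sets of sites $I,J$ and disjoint finite sets of pattern labels $D,\Lambda$ such that
\[
J\subseteq[N],\quad N-|J|=O\Big(\frac N{\ln N}\Big),\qquad\Lambda\subseteq[M],\quad M-|\Lambda|=O\Big(\frac{\bar\alpha M_*(N)}{\ln N}\Big),
\]
and either $\Lambda=\emptyset$ or $|\Lambda|\geq\sqrt N$. For $i\in I$, $V\in D_n$ and $\mu\in\Lambda$ let
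\[
Z_V^\mu=\frac1{\sqrt{|J|}}\sum_{j\in J}\xi_j^\mu\sigma_j^V,\qquad
a_{\mu,V}=\frac{(Z_V^\mu)^q}{\sqrt{(2q-1)!!\,|\Lambda|}},\qquad
X_{i,V}=\sum_{\mu\in\Lambda}\xi_i^\mu a_{\mu,V}.
\]
The field $X$ depends on the frame but not otherwise on $(N,M)$. Let $\FF$ be the $\sigma$-field generated by all the $\xi_i^\mu$ with $(i,\mu)\notin I\times\Lambda$. The $a_{\mu,V}$ and the $\xi_i^V$ are $\FF$-measurable. So, given $\FF$, the field $X$ is linear in independent signs.

\begin{lemma}[Signal and noise]\label{L.dec}
For a frame, $i\in I\cap[N]$ and $V\in(D\cap[M])_n$, w.o.p.
\[
\Delta_i(V)=|(m^q,\xi_i^V)|+\sqrt\alpha\;\frac{\sigma_i^VX_{i,V}}{\sqrt{2\ln N}}+o(\sqrt{\bar\alpha}).
\]
\end{lemma}

\begin{lemma}[Covariances]\label{L.cov}
For a frame with $\Lambda\neq\emptyset$ and $V,V'\in D_n$, w.o.p.
\[
\sum_{\mu\in\Lambda}a_{\mu,V}a_{\mu,V'}=K\big(\E[\sigma_1^V\sigma_1^{V'}]\big)+o(1),\qquad\max_{\mu\in\Lambda}|a_{\mu,V}|\leq|\Lambda|^{-2/5}.
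\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L.dec}]
By Hoeffding's inequality and \eqref{mme}, w.o.p.\ the argument of $\varphi$ in the term $\mu=\mu_\nu$ is $m_\nu+O(N^{-1/3})$. So the $n$ patterns of $V$ contribute $|(m^q,\xi_i^V)|+o(1)$ to $\Delta_i(V)$.

Condition on these patterns. The other terms are then i.i.d.\ polynomials of degree at most $p$ with a symmetric law. Let
\[
\zeta=\frac1N\sum_{j\neq i}\xi_j^\mu\sigma_j^V,\qquad\zeta'=\frac1N\sum_{j\in J}\xi_j^\mu\sigma_j^V .
\]
In every $L^r$, both are $O(N^{-1/2})$ and their difference is $O((N\ln N)^{-1/2})$. For either map, $\varphi(\zeta)-\zeta^q$ is a fixed linear combination of the $N^{-2l}\zeta^{q-2l}$ with $1\leq l\leq q/2$. Hence
\[
\E\varphi(\zeta)^2=O(N^{-q}),\qquad\E\big(\varphi(\zeta)-(\zeta')^q\big)^2=O(N^{-q}/\ln N).
\]
We discard the remaining terms with $\mu\notin\Lambda$, and replace $\varphi(\zeta)$ by $(\zeta')^q$ for $\mu\in\Lambda$. Lemma \ref{L.poly} (ii) applies to both errors with $s^2=O(\bar\alpha/(\ln N)^2)$. So w.o.p.\ they are $O(\sqrt{\bar\alpha}\,(\ln N)^{-1/4})$.

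What is left equals $\sqrt{\alpha'}\,\sigma_i^VX_{i,V}/\sqrt{2\ln N}$, where $\alpha'=(|J|/N)^q|\Lambda|/M_*(N)=\alpha+O(\bar\alpha/\ln N)$. By Lemma \ref{L.poly} (ii) again, $X_{i,V}=O((\ln N)^{3/4})$ w.o.p., so $\alpha'$ may be replaced by $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.cov}]
Condition on the patterns with labels in $D$, and let $\hat\varrho=|J|^{-1}\sum_{j\in J}\sigma_j^V\sigma_j^{V'}$. By Hoeffding's inequality, $\hat\varrho=\E[\sigma_1^V\sigma_1^{V'}]+o(1)$ w.o.p. Expand $(Z_V^\mu Z_{V'}^\mu)^q$ as a sum over $2q$ sites. Up to $O(1/N)$, only the terms in which each site occurs exactly twice contribute to its conditional mean. The same is true with Gaussians in place of the $\xi_j^\mu$, so this mean is $(2q-1)!!\,K(\hat\varrho)+O(1/N)$. Lemma \ref{L.poly} (i) now gives the first claim.

For the second, $\E a_{\mu,V}^{2r}\leq C_r|\Lambda|^{-r}$ for every $r$. So the probability of failure is at most $C_r|\Lambda|^{1-r/5}$, and $|\Lambda|\geq\sqrt N$.
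\end{proof}

We now build a Gaussian field with the limiting covariance. Take independent standard Gaussians $g_i(B_1,\dots,B_j)$, indexed by $i\in I$, $0\leq j\leq q$ and $B_1,\dots,B_j\subseteq D$. With $V(S)=\{\mu_\nu:\nu\in S\}$, let
\[
G_{i,V}=\sum_{j=0}^q\sqrt{k_j}\sum_{S_1,\dots,S_j\subseteq[n]}\hat f(S_1)\cdots\hat f(S_j)\,g_i\big(V(S_1),\dots,V(S_j)\big).
\]
Since $\E[\sigma_1^V\sigma_1^{V'}]=\sum_{V(S)=V'(S')}\hat f(S)\hat f(S')$, we have
\begin{equation}\label{covG}
\E[G_{i,V}G_{i',V'}]=\mathbf 1_{\{i=i'\}}\,K\big(\E[\sigma_1^V\sigma_1^{V'}]\big).
\end{equation}
Grouping the terms according to $A=S_1\cup\dots\cup S_j$ and using \eqref{bA},
\[
G_{i,V}=\sum_{A\subseteq[n]}b_A\,g_{i,V}^A .
\]
Here $g_{i,V}^A$ is a standard Gaussian that depends on $V$ only through $V|_A=(\mu_\nu)_{\nu\in A}$. If $b_A=0$, we take for it a new independent variable indexed by $(i,A,V|_A)$. For fixed $(i,V)$ the $g_{i,V}^A$ are independent.

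This is a variant of the non-hierarchical generalized random energy model of Bolthausen and Kistler \cite{BK}. The next lemma adapts their first and second moment method to our index sets. Assume that
\begin{equation}\label{sizes}
|I|=N^{1+o(1)},\qquad|D|=N^{q+o(1)}.
\end{equation}
Call $\TT\subseteq I\times D_n$ \emph{rich} if for each $i\in I$ it contains a product $\{i\}\times D^1(i)\times\dots\times D^n(i)$, where $D^1(i),\dots,D^n(i)$ are disjoint sets of size $d=\lfloor|D|/(3n)\rfloor$.

\begin{lemma}[Gaussian maximum]\label{L.grem}
Under \eqref{sizes}, $\E\max_\TT G=(\kappa+o(1))\sqrt{2\ln N}$, uniformly over rich sets $\TT$.
\end{lemma}

\begin{proof}
By (F3) it suffices to show that $\max_\TT G/\sqrt{2\ln N}\to\kappa$ in probability.

Let $\theta>1$. The variable $\sum_{B\subseteq A}(g_{i,V}^B)^2$ is chi-square with at most $2^n$ degrees of freedom. It depends only on $(i,V|_A)$, which takes at most $N^{1+q|A|+o(1)}$ values. By a union bound, with probability tending to one it is at most $2\theta^2(1+q|A|)\ln N$ for all $i,V,A$. By \eqref{kappa}, this gives $\max G\leq\theta\kappa\sqrt{2\ln N}$.

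Let $0<\theta<1$, and let $(t_A)$ be a non-negative maximiser in \eqref{kappa}. We may assume that $\TT$ is the union of the products in the definition of a rich set. Then variables $g_{i,V}^A$ with distinct $(i,A,V|_A)$ are independent, since they involve disjoint families of the underlying Gaussians. Let $\mathcal N$ count the $(i,V)\in\TT$ with $g_{i,V}^A\geq\theta t_A\sqrt{2\ln N}$ for all $A$. The condition at $A$ has probability $N^{-\theta^2t_A^2+o(1)}$.

Two indices with different sites give independent events. Two indices with the same site, whose tuples agree exactly on $A$, share exactly the conditions at the sets $B\subseteq A$. Such pairs form a fraction at most $|I|^{-1}d^{-|A|}$ of all pairs. Therefore
\[
\frac{\E\mathcal N^2}{(\E\mathcal N)^2}\leq1+\sum_{A\subseteq[n]}N^{-1-q|A|+\theta^2\sum_{B\subseteq A}t_B^2+o(1)}=1+o(1).
\]
So $\mathcal N>0$ with probability tending to one, and then $\max_\TT G\geq\theta\kappa\sqrt{2\ln N}$.
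\end{proof}

\begin{proposition}[Extremes of the noise]\label{P.noise}
Consider a frame with $\Lambda\neq\emptyset$ that satisfies \eqref{sizes}, a tuple $V_0\in D_n$ and $\varepsilon>0$. For large $N$, with probability at least $1-N^{-\eta}$, where $\eta>0$ does not depend on the frame,
\begin{align}
\max_{i\in I}|X_{i,V_0}|&\leq(1+\varepsilon)\sqrt{2\ln N},\label{n1}\\
\max_{i\in I,\,V\in D_n}|X_{i,V}|&\leq(\kappa+\varepsilon)\sqrt{2\ln N},\label{n2}\\
\min\big\{X_{i,V}:i\in I,\ V\in D_n,\ \xi_i^V=x^*\big\}&\leq-(\kappa-\varepsilon)\sqrt{2\ln N}.\label{n3}
\end{align}
\end{proposition}

\begin{proof}
Split $D$ into $n$ parts of nearly equal size. W.o.p., for all $i\in I$ and $\nu\leq n$, the $\nu$-th part contains at least $d$ labels $\mu$ with $\xi_i^\mu=x_\nu^*$. Then the index sets in \eqref{n2} and \eqref{n3} are rich. We condition on $\FF$, and assume that this holds and that Lemma \ref{L.cov} holds for all $V,V'$. In particular $\sum_\mu a_{\mu,V}^2=1+o(1)$. So \eqref{n1} follows from Hoeffding's inequality and a union bound over $i$.

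Let $\TT$ be either of the two rich sets. We compare $\max_\TT X$ with its Gaussian counterpart by Lindeberg's method applied to a smoothed maximum; this smoothing is standard, see \cite{Ch,CCK}. Let $b=\ln N$ and $\Psi(y)=b^{-1}\ln\sum_{t\in\TT}e^{by_t}$. Then $0\leq\Psi(y)-\max y=O(1)$. The third derivative of $\Psi$ in a direction $y'$ is $b^2$ times a third central moment of the coordinates of $y'$, so it is at most $8b^2\|y'\|_\infty^3$ in modulus.

Replace the vectors $(\xi_i^\mu)_{i\in I}$ by independent standard Gaussian vectors, one $\mu\in\Lambda$ at a time. First and second moments are preserved, and the cube of the sup norm of such a Gaussian vector has mean $O((\ln N)^{3/2})$. By Taylor's formula, the mean of $\Psi(X)$ changes in total by at most
\[
Cb^2(\ln N)^{3/2}\sum_{\mu\in\Lambda}\max_V|a_{\mu,V}|^3\leq C(\ln N)^{7/2}|\Lambda|^{-1/5}=o(1).
\]
By Lemma \ref{L.cov} and \eqref{covG}, the covariances of the resulting Gaussian field are uniformly within $o(1)$ of those of $G$. Since $\ln|\TT|=O(\ln N)$, (F4) and Lemma \ref{L.grem} give
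\[
\E\big[\max\nolimits_\TT X\,\big|\,\FF\big]=(\kappa+o(1))\sqrt{2\ln N}.
\]
Finally, $\max_\TT X$ is a convex function of the signs with Lipschitz constant $1+o(1)$, and $-X$ has the same conditional law as $X$. So (F3) gives \eqref{n2} and \eqref{n3}.
\end{proof}

\section{Thresholds for exact retrieval}\label{S.retr}

\subsection{Proof of Theorem \ref{T.one} (ii)}

We show that for every $\varepsilon>0$, uniformly in $M$ and $V\in[M]_n$,
\begin{equation}\label{unstable}
\text{if }\sqrt\alpha\geq(1+\varepsilon)c,\text{ then w.o.p.\ }\sigma^V\text{ is not a fixed point.}
\end{equation}
Both assertions follow by the Borel--Cantelli lemma, the second after a union bound over $V$.

Use the frame with $I=[\lfloor N/\ln N\rfloor]$, $J=[N]\setminus I$, $D=\{\mu_1,\dots,\mu_n\}$ and $\Lambda=[M]\setminus D$. Fix $\theta$ with $(1+\varepsilon)^{-1}<\theta<1$. W.o.p.\ Lemma \ref{L.cov} holds and at least $2^{-n-1}|I|$ sites $i\in I$ have $\xi_i^V=x^*$. These events belong to $\FF$. Given $\FF$ the $X_{i,V}$, $i\in I$, are independent, and by (F2) each is below $-\theta\sqrt{2\ln N}$ with probability at least $N^{-\theta^2-o(1)}$. So, outside an event of conditional probability $\exp(-N^{1-\theta^2-o(1)})$, this happens at some site with $\xi_i^V=x^*$. At that site $\sigma_i^V=1$, and Lemma \ref{L.dec} gives
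\[
\Delta_i(V)\leq c-\theta\sqrt\alpha+o(\sqrt{\bar\alpha})\leq-\big(\theta-(1+\varepsilon)^{-1}-o(1)\big)\sqrt\alpha<0 .
\]
This proves \eqref{unstable}. \qed

\subsection{Proof of Theorem \ref{T.one} (i) and of Theorem \ref{T.all}}

The error probability in Proposition \ref{P.noise} need not be summable in $N$. We get around this by using the same few frames for all $N$ in a dyadic interval.

Consider the pairs $(N,M)$ with $2^s\leq N<2^{s+1}$ and $n\leq M\leq2M_*(N)$. Cut the sites into consecutive blocks of length $\lfloor2^s/s\rfloor$, and the pattern labels into consecutive blocks of length $\lfloor M_*(2^s)/s\rfloor$. Let $I$ be any site block that meets $[N]$, and $J$ the union of the other site blocks contained in $[N]$. Let $D$ be any non-empty union of at most $n$ pattern blocks that meet $[M]$, and $\Lambda$ the union of the other pattern blocks contained in $[M]$. For large $s$ these are frames for $(N,M)$ and they satisfy \eqref{sizes}. Every $(i,V)\in[N]\times[M]_n$ lies in $I\times D_n$ for one of them.

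For a given $s$, only $O(s^{n+3})$ frames arise from all these pairs $(N,M)$ together. Apply Proposition \ref{P.noise} once to each of them with $\Lambda\neq\emptyset$. Take for $V_0$ the tuple of Theorem \ref{T.one} whenever it lies in $D_n$. We have $\sum_ss^{n+3}2^{-\eta s}<\infty$, and $\ln N=(1+o(1))s\ln2$ on the dyadic interval. Hence for each $\varepsilon>0$, eventually \eqref{n1}--\eqref{n3} hold for all these frames. Frames with $\Lambda=\emptyset$ have $X=0$. Moreover, for each $N$ there are polynomially many choices of $M$, of the frame, of $i$ and of $V$. So eventually the expansion of Lemma \ref{L.dec} holds for all of them.

It follows that eventually, for all $M\leq2M_*(N)$ for which the left sides are defined,
\begin{equation}\label{lower}
\begin{aligned}
\min_{i\leq N}\Delta_i(V_0)&\geq c-(1+\varepsilon)\sqrt\alpha-o(1),\\
\min_{i\leq N,\,V\in[M]_n}\Delta_i(V)&\geq c-(\kappa+\varepsilon)\sqrt\alpha-o(1).
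\end{aligned}
\end{equation}
Since $c\leq1\leq\kappa$, the hypotheses of Theorem \ref{T.one} (i) and of Theorem \ref{T.all} (i) imply $\alpha_N\leq2$ for large $N$. Both statements follow from \eqref{lower} by taking $\varepsilon$ small.

It remains to prove Theorem \ref{T.all} (ii). The values of $N$ with $\alpha_N>2$ are covered by \eqref{unstable}. For the others, take for $I$ and $D$ the first site block and the first pattern block. As $\alpha_N$ is bounded away from zero, for large $N$ we have $I\subseteq[N]$, $D\subseteq[M]$ and $\Lambda\neq\emptyset$. By \eqref{n3} and Lemma \ref{L.dec}, eventually some $(i,V)$ satisfies
\[
\Delta_i(V)\leq c-(\kappa-\varepsilon)\sqrt{\alpha_N}+o(1).
\]
For small $\varepsilon$ the right side is negative. \qed

\subsection{Proof of Corollary \ref{C.window}}

For $n=1$ we have $c=1$ and $\kappa^2\leq p$, so the patterns are fixed points by Theorem \ref{T.all} (i). For $n\geq2$, Lemma \ref{L.basic} (i) gives $\min_\nu|m_\nu|\leq\frac12$, hence $c(m)^2\leq4^{1-p}$. Apply Theorem \ref{T.one} (ii) to each of the finitely many $m\in\CC_{n,p}$. \qed

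\subsection{Proof of Proposition \ref{P.modern}}

Take $V=(1,\dots,n)$ and $\sigma_i=f(\xi_i^V)$. Let $S_\nu=\sum_{j\leq N}\xi_j^\nu\sigma_j$ for $\nu\leq n$, and let $S^*=S_{\nu^*}$ be the largest of these. Then $S^*/N\to\gamma_1$, and $\gamma_1\leq\frac12$ because $n\geq3$. For $\nu\neq\nu'$, the difference $S_\nu-S_{\nu'}$ is a sum of $N$ i.i.d.\ bounded variables. They are non-degenerate, since each vanishes with probability exactly $\frac12$. By the central limit theorem, with probability tending to one all these differences exceed $N^{1/4}$ in modulus, and $S^*<N$.

Condition on the first $n$ patterns and assume that this is so. Choose a site $i$ with $\xi_i^{\nu^*}\neq\sigma_i$. The first $n$ terms of $\sigma_i\sum_\mu\xi_i^\mu\exp(\beta\sum_{j\neq i}\xi_j^\mu\sigma_j)$ sum to at most
\[
-e^{\beta(S^*+1)}\big(1-ne^{-\beta N^{1/4}}\big)\leq-e^{\beta S^*}
\]
for large $N$. The other terms are i.i.d.\ and symmetric, with modulus distributed as $e^{\beta S}$, where $S$ is a sum of $N-1$ uniform signs. Truncate them at $e^{\beta S^*}$ and use Chebyshev's inequality. For every $t\in[0,2\beta]$, the probability that their sum reaches $e^{\beta S^*}$ is at most
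\[
M\,\bE\min\big(1,e^{2\beta(S-S^*)}\big)\leq Me^{-tS^*}(\cosh t)^N .
\]
The supremum defining $\mathcal I(\gamma_1)$ is attained at $t_1=\operatorname{artanh}\gamma_1<1$. Take $t=\min(2\beta,1)\,t_1\leq2\beta$. By concavity, $t\gamma_1-\ln\cosh t\geq\min(2\beta,1)\,\mathcal I(\gamma_1)$, so the bound tends to zero. Thus $T_i(\sigma)\neq\sigma_i$ with probability tending to one. \qed

\begin{thebibliography}{99}

\bibitem{AGS} D.~J. Amit, H. Gutfreund and H. Sompolinsky, \emph{Spin-glass models of neural networks}, Phys. Rev. A \textbf{32} (1985), 1007--1018.

\bibitem{BK} E. Bolthausen and N. Kistler, \emph{On a nonhierarchical version of the generalized random energy model}, Ann. Appl. Probab. \textbf{16} (2006), 1--14.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Bo} A. Bovier, \emph{Sharp upper bounds on perfect retrieval in the Hopfield model}, J. Appl. Probab. \textbf{36} (1999), 941--950.

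\bibitem{BR} J. Bruck and V.~P. Roychowdhury, \emph{On the number of spurious memories in the Hopfield model}, IEEE Trans. Inform. Theory \textbf{36} (1990), 393--397.

\bibitem{Ch} S. Chatterjee, \emph{An error bound in the Sudakov--Fernique inequality}, arXiv:math/0510424.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato, \emph{Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors}, Ann. Statist. \textbf{41} (2013), 2786--2819.

\bibitem{DHLUV} M. Demircigil, J. Heusel, M. L\"owe, S. Upgang and F. Vermet, \emph{On a model of associative memory with huge storage capacity}, J. Stat. Phys. \textbf{168} (2017), 288--299.

\bibitem{Ga} V. Gayrard, \emph{Mixed memories in Hopfield networks}, arXiv:2504.04879.

\bibitem{Ho} J.~J. Hopfield, \emph{Neural networks and physical systems with emergent collective computational abilities}, Proc. Natl. Acad. Sci. USA \textbf{79} (1982), 2554--2558.

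\bibitem{KP} H. Koch and J. Piasko, \emph{Some rigorous results on the Hopfield neural network model}, J. Stat. Phys. \textbf{55} (1989), 903--928.

\bibitem{KH} D. Krotov and J.~J. Hopfield, \emph{Dense associative memory for pattern recognition}, Advances in Neural Information Processing Systems \textbf{29} (2016).

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{MPRV} R.~J. McEliece, E.~C. Posner, E.~R. Rodemich and S.~S. Venkatesh, \emph{The capacity of the Hopfield associative memory}, IEEE Trans. Inform. Theory \textbf{33} (1987), 461--482.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{WS} N. Weinberger and O. Shayevitz, \emph{Self-predicting Boolean functions}, arXiv:1801.04103.

\end{thebibliography}

\end{document}
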